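\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\setkomafont{sectioning}{\normalcolor\bfseries}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hilb}{\mathscr{H}}
\newcommand{\cone}{\mathcal{C}_+}

\title{Strict positivity survives the renormalisation of the Nelson Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof that the renormalised Nelson Hamiltonian has a positivity-improving resolvent in the Fock representation, for all total momenta and all boson masses $m\geq0$. A fixed bounded part of the interaction is removed before the ultraviolet limit and restored afterwards by a Neumann series. The only property of the renormalised operator that enters is that it is the strong resolvent limit of cutoff operators with a common lower bound.
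\end{abstract}

\section{Introduction}

A bounded operator on an $L^2$-space preserves positivity if it sends non-negative functions to non-negative functions. It improves positivity if the image of every such function, other than zero, is strictly positive almost everywhere. The interest of the second notion lies in the Perron--Frobenius--Faris theorem~\cite{Far72}: a Hamiltonian whose resolvent improves positivity has at most one ground state, up to a factor.

We consider the Nelson model, in which a non-relativistic particle is coupled linearly to a scalar Bose field. Its Hamiltonian at total momentum $P\in\R^3$ is formally
\begin{equation}\label{eq:formal}
 \big(P-\ud\Gamma(k)\big)^2+\ud\Gamma(\omega)+a(v)+a^*(v),
\end{equation}
with $\omega(k)=\sqrt{k^2+m^2}$, $m\geq0$, and $v=g\omega^{-1/2}$, $g\in\R$. As $v$ is not square-integrable, one restricts it to $|k|\leq\Lambda$, subtracts a divergent constant $E_\Lambda$, and lets $\Lambda\to\infty$. Nelson~\cite{Nel64} and Cannon~\cite{Can71} showed that this produces a self-adjoint operator $H_P$.

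For ultraviolet-regular couplings, positivity improvement in the Fock representation goes back to Fr\"ohlich~\cite{Fro73,Fro74}, see also M{\o}ller~\cite{Mol05}. Strict inequalities may be lost in a limit, and the case of $H_P$ stayed open until the work of Miyao~\cite{Miy19,Miy21}. He factorises Fock space into low and high momenta and writes $H_P$ as the form sum of a cutoff Hamiltonian, a cross term and a second renormalised operator. Lampart~\cite{Lam20} gave another proof, which starts from an explicit formula for $H_P$ in terms of interior boundary conditions and rests on estimates for the integral operators in that formula. More recently, Hinrichs and Hiroshima~\cite{HH24} derived the result from the Feynman--Kac formula of Matte and M{\o}ller~\cite{MM18}, together with a Trotter-type product formula for functional integrals. Each of these proofs needs a description of the operator, or of its semigroup, after the cutoff has been removed.

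The purpose of this note is to show that no such description is needed. We cancel a \emph{bounded} part $B$ of the interaction, the same for all large $\Lambda$. The remaining interaction still has a sign, so the resolvent still preserves positivity. This non-strict property does pass to the limit, and the limit is $H_P+B$ because $B$ is bounded. Strict positivity is then obtained by expanding $H_P=(H_P+B)-B$ in powers of $B$, at which point the cutoff is gone. The argument requires no estimate of an integral and no information on $E_\Lambda$ or on the domain of $H_P$.

The individual tools are known. Monotonicity of the interaction in $\Lambda$ was exploited by Miyao~\cite{Miy13} for the polaron, where no constant has to be subtracted. Connecting two vectors through the vacuum is Fr\"ohlich's ergodicity argument, as presented in~\cite[Sect.~3]{Miy19}. Neumann series with positive terms are used in~\cite{Far72,Lam20}, and it is a standard fact that bounded positive perturbations can make a positive semigroup irreducible~\cite[C-III, Sect.~3]{Nag86}. What we add is the passage through the ultraviolet limit with $B$ removed, which we have not found in the literature.

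\section{Results}

We fix the notation in Section~\ref{sect:not}, recall the definition of $H_P$ in Section~\ref{sect:ren}, and state the theorem in Section~\ref{sect:res}.

\subsection{Notation and the Hamiltonian with cutoff}\label{sect:not}

Let $\hilb=\bigoplus_{n\geq0}L^2_{\mathrm{sym}}(\R^{3n})$ be the bosonic Fock space, with elements $\psi=(\psi^{(n)})_{n\geq0}$, where $\psi^{(0)}\in\mathbb{C}$ is the vacuum component. We write $K=(k_1,\dots,k_n)$, and $\hat K_j$ for $K$ with $k_j$ left out. The free Hamiltonian $L_P$ is multiplication by
\begin{equation}
 L_P(K)=\Big(P-\sum_{j=1}^n k_j\Big)^2+\sum_{j=1}^n\omega(k_j)
\end{equation}
on its maximal domain $D(L_P)$, which does not depend on $P$. For real $f\in L^2(\R^3)$, the annihilation and creation operators are
\begin{equation}\label{eq:a}
\begin{aligned}
 \big(a(f)\psi\big)^{(n)}(K)&=\sqrt{n+1}\int_{\R^3}f(\xi)\,\psi^{(n+1)}(K,\xi)\,\ud\xi,\\
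 \big(a^*(f)\psi\big)^{(n)}(K)&=\frac1{\sqrt n}\sum_{j=1}^n f(k_j)\,\psi^{(n-1)}(\hat K_j).
\end{aligned}
\end{equation}
For $0<\Lambda<\infty$, let $v_\Lambda(k)=v(k)1(|k|\leq\Lambda)$ and
\begin{equation}
 V_\Lambda:=-a(v_\Lambda)-a^*(v_\Lambda),\qquad
 E_\Lambda:=-\int_{\R^3}\frac{|v_\Lambda(k)|^2}{k^2+\omega(k)}\,\ud k .
\end{equation}
Both $v_\Lambda$ and $\omega^{-1/2}v_\Lambda$ are in $L^2(\R^3)$, also when $m=0$. By the usual bounds on $a$ and $a^*$, the operator $V_\Lambda$ is therefore infinitesimally bounded relative to $L_P$, and
\begin{equation}
 H_{P,\Lambda}:=L_P-V_\Lambda-E_\Lambda
\end{equation}
is self-adjoint on $D(L_P)$.

\subsection{The renormalised Hamiltonian}\label{sect:ren}

The operator $H_P$ is defined by the following classical theorem. It holds for either sign of $g$ and makes no reference to a cone. It is the only result on the model without cutoff that we use.

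\begin{thm}[Nelson, Cannon]\label{thm:ren}
Let $P\in\R^3$, $m\geq0$ and $g\in\R$. There exist $c\geq0$ and a self-adjoint operator $H_P\geq-c$ such that $H_{P,\Lambda}\geq-c$ for all $\Lambda$ and, for every $\mu>c$,
\begin{equation*}
 (H_{P,\Lambda}+\mu)^{-1}\to(H_P+\mu)^{-1}\quad\text{strongly as }\Lambda\to\infty.
\end{equation*}
\end{thm}

A reference that includes $m=0$ is~\cite{DH22}, which builds on~\cite{GW18}. Proposition~2.5(2) there gives the convergence, even in norm. Proposition~3.3(3) gives the uniform lower bound for the direct integral of the $H_{P,\Lambda}$ over $P$. The bound thus holds for almost every $P$, and then for every $P$, since $\langle\psi,H_{P,\Lambda}\psi\rangle$ is continuous in $P$ for $\psi\in D(L_P)$.

The construction by interior boundary conditions leads to the same operator, see~\cite{LS19} and~\cite[Thm.~2.1]{Lam20}. This plays no role in our proof. We mention it to make clear that Theorem~\ref{thm:main} below is the same statement as~\cite[Thm.~2.4]{Lam20}.

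\subsection{Positivity of the resolvent}\label{sect:res}

\begin{definition}
Let $\cone$ be the closed cone of those $\psi\in\hilb$ whose components are all non-negative almost everywhere. We write $\psi\geq\phi$ if $\psi-\phi\in\cone$. A bounded operator $A$ \emph{preserves positivity} if $A\cone\subset\cone$. It \emph{improves positivity} if $\langle\phi,A\psi\rangle>0$ for all $\phi,\psi\in\cone\setminus\{0\}$.
\end{definition}

\begin{thm}\label{thm:main}
For every $P\in\R^3$, $m\geq0$, $g<0$ and $\lambda>-\inf\sigma(H_P)$, the operator $(H_P+\lambda)^{-1}$ improves positivity.
\end{thm}

The unitary $\Gamma(-1)$, which multiplies $\psi^{(n)}$ by $(-1)^n$, reverses the sign of $g$. For $g>0$ the theorem therefore holds with the cone $\Gamma(-1)\cone$.

Here is the obstacle that the proof has to avoid. For $g<0$, the kernel of $V_\Lambda$ is non-negative and increases with $\Lambda$. In the absence of $E_\Lambda$, the matrix elements of the resolvent between positive vectors would increase as well, and could not tend to zero. However, $-E_\Lambda\to+\infty$ pushes them in the opposite direction. We therefore never compare resolvents with different cutoffs. We compare $H_{P,\Lambda}$ with $H_{P,\Lambda}+B$, and these contain the same constant.

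\begin{rem}\label{rem:semigroup}
The result of~\cite{Miy19,Miy21,HH24}, that $\ue^{-tH_P}$ improves positivity for all $t>0$, follows from Theorem~\ref{thm:main} by an argument of Simon~\cite{Sim73}. First, $\ue^{-tH_P}$ preserves positivity, as the strong limit of $(1+tH_P/n)^{-n}$. For $\phi,\psi\in\cone\setminus\{0\}$, the function $F(s)=\langle\phi,\ue^{-sH_P}\psi\rangle\geq0$ is analytic in $s>0$, and its Laplace transform is non-zero by the theorem. Hence $F(s)>0$ for some $s\in(0,t)$. The point-wise minimum $\chi$ of $\phi$ and $\ue^{-sH_P}\psi$ is then non-zero, and $F(t)\geq\langle\chi,\ue^{-(t-s)H_P}\chi\rangle>0$.
\end{rem}

\begin{rem}\label{rem:general}
The proof works in any dimension under the following assumptions: $L_P$ is a non-negative multiplication operator, $v<0$ almost everywhere, $v_\Lambda\in L^2$, $V_\Lambda$ is infinitesimally $L_P$-bounded, and the conclusion of Theorem~\ref{thm:ren} holds for large $\Lambda$ with some real numbers $E_\Lambda$. It thus covers the two-dimensional semi-relativistic Nelson model of~\cite{HH24}, for which the cutoff semigroups converge in norm. For the Bogoliubov--Fr\"ohlich Hamiltonian, convergence of the resolvents and of the ground state energies is stated in~\cite[Prop.~1.1, Lem.~3.2]{HL23}. Given these statements, its resolvent and semigroup also improve positivity for negative coupling. This case was proposed for future work in~\cite{Lam20,HH24}.
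\end{rem}

\section{Proof of positivity}

From now on $g<0$, so that $V_\Lambda=a(|v_\Lambda|)+a^*(|v_\Lambda|)$.

\subsection{Removing a bounded part of the interaction}

For $N\in\N$, let $\Pi_N$ be the projection onto the sectors with at most $N$ bosons. For $\kappa>0$ set
\begin{equation}
 B:=\Pi_NV_\kappa\Pi_N .
\end{equation}
This operator is self-adjoint and bounded, with $\|B\|\leq2\sqrt N\|v_\kappa\|_{L^2}$. Since $|v_\Lambda|\geq|v_\kappa|$ for $\Lambda\geq\kappa$, the formulas~\eqref{eq:a} show that $B$ preserves positivity and that
\begin{equation}\label{eq:dom}
 V_\Lambda u\geq V_\kappa u\geq Bu\qquad\text{for }u\in D(L_P)\cap\cone\text{ and }\Lambda\geq\kappa .
\end{equation}

\begin{lem}\label{lem:S}
For all $N$, $\kappa$ and $\mu>c+\|B\|$, the operator $S_\mu:=(H_P+B+\mu)^{-1}$ preserves positivity.
\end{lem}

\begin{proof}
We begin with a cutoff $\Lambda\geq\kappa$, and use the familiar argument behind the Beurling--Deny criterion. Let
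\begin{equation*}
 A_\Lambda:=H_{P,\Lambda}+B+\mu=(L_P-E_\Lambda+\mu)-(V_\Lambda-B),
\end{equation*}
so that $A_\Lambda\geq\delta:=\mu-c-\|B\|>0$. Take $\eta\in\cone$ and set $u=A_\Lambda^{-1}\eta\in D(L_P)$. As $A_\Lambda$ commutes with complex conjugation, $u$ is real, and we split it into its positive and negative parts, $u=u_+-u_-$. Because $L_P$ is a multiplication operator, we have $u_\pm\in D(L_P)$ and $\langle u_-,(L_P-E_\Lambda+\mu)u_+\rangle=0$. Using $A_\Lambda u_-=A_\Lambda u_+-\eta$ and~\eqref{eq:dom}, we find
\begin{equation}
 \delta\|u_-\|^2\leq\langle u_-,A_\Lambda u_-\rangle=-\langle u_-,(V_\Lambda-B)u_+\rangle-\langle u_-,\eta\rangle\leq0 .
\end{equation}
Hence $u_-=0$, which means that $A_\Lambda^{-1}$ preserves positivity.

Now write
\begin{equation}
 A_\Lambda^{-1}=(H_{P,\Lambda}+\mu)^{-1}\sum_{i=0}^\infty\Big(-B(H_{P,\Lambda}+\mu)^{-1}\Big)^i .
\end{equation}
The series converges in norm, uniformly in $\Lambda$, since $\|B\|/(\mu-c)<1$. By Theorem~\ref{thm:ren}, each term converges strongly to the corresponding term of the series for $S_\mu$. Thus $A_\Lambda^{-1}\to S_\mu$ strongly, and the claim follows because $\cone$ is closed.
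\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to choose $B$ so that it connects two given vectors, and then to put it back.

\begin{lem}\label{lem:B}
For $\phi,\psi\in\cone\setminus\{0\}$ there exist $N$, $\kappa$ and $j\in\N_0$ with $\langle\phi,B^j\psi\rangle>0$.
\end{lem}

\begin{proof}
Choose $p,q$ with $\phi^{(p)}\neq0$ and $\psi^{(q)}\neq0$, and let $N\geq\max\{p,q\}$. Keeping only the annihilation part of each factor $B$, we obtain for the vacuum component
\begin{equation}
 (B^p\phi)^{(0)}\geq\sqrt{p!}\int_{\R^{3p}}|v_\kappa(k_1)|\cdots|v_\kappa(k_p)|\,\phi^{(p)}(K)\,\ud K,
\end{equation}
where the right side means $\phi^{(0)}$ if $p=0$. This is strictly positive for large $\kappa$, because $v$ vanishes nowhere. The same holds for $(B^q\psi)^{(0)}$, and so
\begin{equation*}
 \langle\phi,B^{p+q}\psi\rangle=\langle B^p\phi,B^q\psi\rangle\geq(B^p\phi)^{(0)}\,(B^q\psi)^{(0)}>0.\qedhere
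\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\phi,\psi\in\cone\setminus\{0\}$, and take $B$ and $j$ from Lemma~\ref{lem:B}. For $\mu>c+2\|B\|$ we have $\|S_\mu B\|<1$, and therefore
\begin{equation}\label{eq:series}
 (H_P+\mu)^{-1}=\sum_{i=0}^\infty(S_\mu B)^iS_\mu .
\end{equation}
By Lemma~\ref{lem:S} every term preserves positivity, and so does the sum. We keep only the term $i=j$. Since $\mu S_\mu\to1$ strongly as $\mu\to\infty$, by the spectral theorem, this gives
\begin{equation}
 \mu^{j+1}\langle\phi,(H_P+\mu)^{-1}\psi\rangle\geq\langle\phi,(\mu S_\mu B)^j\mu S_\mu\psi\rangle
 \xrightarrow{\ \mu\to\infty\ }\langle\phi,B^j\psi\rangle>0 .
\end{equation}
Consequently $\langle\phi,(H_P+\mu)^{-1}\psi\rangle>0$ for all sufficiently large $\mu$.

Given $\lambda>-\inf\sigma(H_P)$, choose such a $\mu$ with $\mu>\max\{\lambda,c+2\|B\|\}$. Then $(\mu-\lambda)\|(H_P+\mu)^{-1}\|<1$, and all powers of $(H_P+\mu)^{-1}$ preserve positivity by~\eqref{eq:series}. Hence
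\begin{align*}
 \langle\phi,(H_P+\lambda)^{-1}\psi\rangle
 &=\sum_{i=0}^\infty(\mu-\lambda)^i\langle\phi,(H_P+\mu)^{-i-1}\psi\rangle\\
 &\geq\langle\phi,(H_P+\mu)^{-1}\psi\rangle>0.\qedhere
\end{align*}
\end{proof}

\end{document}
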